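\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\PCAO}{\textsc{PCA with Outliers}}

\title{A Short Proof of the Hardness of PCA with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In PCA with outliers we are given $n$ points in $\R^d$, and we may discard $k$ of them before fitting an $r$-dimensional subspace to the rest. Fomin, Golovach, Panolan and Simonov proved that, under the Exponential Time Hypothesis (ETH), this problem has no constant-factor approximation in time $f(d)N^{o(d)}$, where $N$ is the bitsize of the input. We prove their theorem in under a page, from a counting argument and the invertibility of Vandermonde matrices. The proof rules out every approximation factor. It can also start directly from \textsc{3-SAT}, in which case it needs no earlier hardness result and no sparsification lemma. We also shorten the analysis of their $n^{\Oh(d^2)}$ algorithm.
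\end{abstract}

\section{Introduction}

\noindent\textbf{Problem statement and motivation.}
Principal component analysis (PCA) finds the subspace of a given dimension that minimizes the sum of squared distances to a set of points. The singular value decomposition solves this problem~\cite{EY}, but one corrupted point can spoil the answer. A natural remedy is to let the algorithm ignore some points. Writing the points as the rows $x_1,\dots,x_n$ of a matrix gives the following problem.

\begin{center}
\fbox{\begin{minipage}{0.9\linewidth}
\PCAO\\[3pt]
\emph{Input:} A matrix $M\in\R^{n\times d}$ and integers $0\le r\le d$ and $0\le k\le n$.\\[2pt]
\emph{Task:} Minimize the error $\|M-L-S\|_F^2$ over all $L,S\in\R^{n\times d}$ such that $\rank(L)\le r$ and at most $k$ rows of $S$ are non-zero.
\end{minipage}}
\end{center}

In geometric terms, the optimum is
\begin{equation}\label{eq:opt}
\Opt(M,r,k)=\min_{|I|=k}\ \min_{\dim U=r}\ \sum_{i\notin I}\dist(x_i,U)^2,
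\end{equation}
where $I$ is a set of row indices and $U$ is a linear subspace of $\R^d$. Indeed, if $S$ vanishes outside the rows in $I$ and the rows of $L$ lie in $U$, then the error is at least the displayed sum. Equality holds when $L$ consists of the projections of the $x_i$ to $U$ and $S$ agrees with $M-L$ on $I$. For fixed $I$ the inner minimum is an instance of PCA, and it is attained. An \emph{$\omega$-approximation algorithm} returns a feasible pair $(L,S)$ of error at most $\omega\cdot\Opt(M,r,k)$.

\medskip
\noindent\textbf{Related work.}
Fomin, Golovach, Panolan and Simonov~\cite{FGPS} reduced \PCAO{} to $n^{\Oh(d^2)}$ instances of PCA. Their main theorem (Theorem~2 there) states that under ETH there is no $\omega$-approximation in time $f(d)N^{o(d)}$, for any constant $\omega\ge1$ and computable $f$. They reduce from \textsc{Multicolored Clique}, and a clique corresponds to a solution of small positive error. To recover the clique they use Weyl's inequality, a bound on perturbed inverses, and three Gaussian eliminations with error terms.

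Deciding whether the optimum is zero is known as \emph{robust subspace recovery}, and any multiplicative approximation must solve it; see~\cite{BK,DP}. Hardt and Moitra~\cite{HM} proved hardness of this problem under the Small Set Expansion hypothesis by representing each edge of a graph as a combination of the unit vectors of its ends. Bhaskara and Kumar~\cite{BK} adapted that reduction to \PCAO. In these constructions the dimension is the number of vertices. Dahiya, Fomin, Panolan and Simonov~\cite{DFPS} continued the parameterized study of \PCAO.\footnote{As we recall it, \cite{DFPS} includes a lower bound for robust subspace recovery by a reduction from \textsc{Clique}, possibly with vectors in general position. We were unable to consult its full text, and we claim no priority for that idea.}

Related lower bounds come from computational geometry. Giannopoulos, Knauer and Rote~\cite{GKR} reduced \textsc{Clique} to satisfying many linear equations in few variables. One family of their equations selects vertices and another counts edges, and we follow this pattern. Their system is inhomogeneous, and homogenizing it creates spurious solutions, so it does not directly apply to linear subspaces. Khachiyan~\cite{Kha} and Erickson~\cite{Eri} used Vandermonde-type determinants to express subset sums as degeneracies of point sets. This offers another route to hardness in the dimension, in the spirit of~\cite{KTW}, with the encoding work moved into the lower bound for $d$-\textsc{Sum}~\cite{PW}. The standard ETH lower bounds for both $d$-\textsc{Sum} and \textsc{Clique} rest on the sparsification lemma~\cite{IPZ}.

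\medskip
\noindent\textbf{Our results.}
We give a short proof of the main theorem of~\cite{FGPS}, which is Theorem~\ref{thm:hard} below. We place the vertices of a graph on the moment curve in $\R^{r+2}$, represent each edge by the sum of its ends, and repeat each vertex many times. The repetitions force a subspace containing many of the points to be spanned by $r$ vertices. Such a subspace contains exactly the edges between those vertices. Hence there are no error terms to estimate, and we never need the rank of a set of edges.

The same argument applies to hypergraphs. With edges of size three it yields the theorem from the definition of ETH alone, even when $f$ is not computable.

For completeness, Section~\ref{sec:alg} gives a shorter proof of the algorithmic theorem of~\cite{FGPS}, based on the same result from real algebraic geometry. The lower bound, in Section~\ref{sec:hard}, is independent of that section.

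\section{Algorithm for bounded dimension}\label{sec:alg}

\subsection{Preliminaries}

The \emph{sign vector} of real polynomials $P_1,\dots,P_s$ at a point $z$ is $(\sign P_1(z),\dots,\sign P_s(z))$. We count arithmetic operations and comparisons over $\R$.

\begin{proposition}[{\cite[Theorem 13.22]{BPR}}]\label{prop:signs}
Any $s$ polynomials of degree at most $2$ in $t$ variables have at most $s^t2^{\Oh(t)}$ sign vectors over $\R^t$, and these can be listed in $s^{t+1}2^{\Oh(t)}$ operations.
\end{proposition}

\subsection{Algorithm}

The algorithm of~\cite{FGPS} compares the distances of all pairs of points, over the variety of orthonormal frames. We instead compare each distance with one threshold, as is usual for levels in arrangements. We also drop the orthonormality constraint, since extra candidates do no harm.

\begin{theorem}\label{thm:alg}
Let $0<r<d$, $0<k<n$ and $\rho=\min(r,d-r)$. Then \PCAO{} reduces to at most $T$ instances of PCA, in at most $T$ operations, where $T=n^{\rho d+2}2^{\Oh(\rho d)}$. The same holds with the bound $T=\binom n2^{\rho d}2^{\Oh(d)}$ of~\cite{FGPS}.
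\end{theorem}

\begin{proof}
Take as variables a number $\tau$ and the entries of a $\rho\times d$ matrix $V$. For $1\le i\le n$ let
\[
P_i(V,\tau)=
\begin{cases}
\|x_i\|^2-\|Vx_i^T\|^2-\tau & \text{if } \rho=r,\\
\|Vx_i^T\|^2-\tau & \text{otherwise.}
\end{cases}
\]
List the sign vectors of $P_1,\dots,P_n$. For each one, let $I$ consist of $k$ indices with the largest signs, breaking ties arbitrarily, and solve PCA on the rows outside $I$. Return the best solution found. Proposition~\ref{prop:signs} with $t=\rho d+1$ gives the first bound.

Every candidate is feasible. To see that one is optimal, let $U$ be an optimal subspace in~\eqref{eq:opt}. Let the rows of $V$ be an orthonormal basis of $U$ if $\rho=r$, and of $U^\perp$ otherwise. Then $P_i(V,\tau)=\dist(x_i,U)^2-\tau$. Take $\tau$ to be the $k$-th largest squared distance. The set $I$ chosen for this sign vector contains every index of positive sign and none of negative sign. It therefore consists of $k$ rows farthest from $U$, and is optimal in~\eqref{eq:opt}.

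For the second bound, put $D=\rho d\ge2$ and write the first as $C^Dn^{D+2}$ with $C$ constant. If $n\ge4C$, then
\[
C^Dn^{D+2}=(4C)^2\,(4C/n)^{D-2}\,(n^2/4)^D\le(4C)^2\tbinom n2^D .
\]
If $n<4C$, try all of the constantly many sets $I$.
\end{proof}

\section{Lower bound under ETH}\label{sec:hard}

ETH~\cite{IPZ} asserts that for some $\delta>0$, no algorithm decides every \textsc{3-SAT} formula $\varphi$ with $\nu$ variables in time $2^{\delta\nu}|\varphi|^{\Oh(1)}$. We first derive the theorem from the textbook bound for \textsc{Clique}, and then show how to do without that bound.

\begin{proposition}[{\cite{CHKX}; see also \cite[Chapter 14]{Book}}]\label{prop:clique}
Assume ETH, and let $f$ be computable. No algorithm decides in time $f(r)p^{o(r)}$ whether a graph on $p$ vertices has a clique of size $r$.
\end{proposition}

An \emph{$h$-graph} is a family of $h$-element sets of vertices, called edges, so a $2$-graph is an ordinary graph. A \emph{clique} is a set of vertices all of whose $h$-element subsets are edges.

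Let $G$ be an $h$-graph with vertices $1,\dots,p$ and $m$ edges, and let $r\ge h$. We assume $p\ge r$ and $m\ge\binom rh$, since otherwise there is no clique of size $r$. Set $d=r+h$ and
\[
\gamma(v)=(1,v,v^2,\dots,v^{d-1})\in\R^d .
\]
Vandermonde matrices are invertible, so \emph{any $d$ or fewer of the vectors $\gamma(v)$ are linearly independent}. The matrix $M$ has the following $n=pm+m$ rows:
\begin{itemize}
\item $m$ copies of $\gamma(v)$ for each vertex $v$;
\item one row $\sum_{v\in e}\gamma(v)$ for each edge $e$.
\end{itemize}
Set $k=n-rm-\binom rh\ge0$. The entries of $M$ are positive integers not exceeding $hp^{d-1}$, and $d\le2p$. So for fixed $h$ the bitsize of $M$ and the time to construct it are $p^{\Oh(1)}$, with an exponent independent of $r$.

\begin{lemma}\label{lem:main}
$\Opt(M,r,k)=0$ if and only if $G$ has a clique of size $r$.
\end{lemma}

\begin{proof}
By~\eqref{eq:opt}, the optimum is zero exactly when some $r$-dimensional subspace $U$ contains at least $n-k=rm+\binom rh$ rows of $M$, counted with multiplicity. If $X$ is a clique of size $r$, then the span of $\gamma(X)$ is such a subspace.

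Conversely, given such a $U$, let $X=\{v:\gamma(v)\in U\}$. The subspace contains more than $rm$ rows, and at most $m$ of them are edge rows, so $|X|\ge r$. By independence and $\dim U=r<d$, we get that $|X|=r$ and $\gamma(X)$ is a basis of $U$. Thus $U$ contains exactly $rm$ vertex rows, and so at least $\binom rh$ edge rows.

If the row of an edge $e$ lies in $U$, then
\[
\sum_{v\in e}\gamma(v)=\sum_{v\in X}\lambda_v\gamma(v)
\]
for some reals $\lambda_v$. This equation involves at most $h+r=d$ vertices, so by independence each $\gamma(v)$ has the same coefficient on both sides. Hence $e\subseteq X$. The $r$-element set $X$ therefore contains $\binom rh$ edges, and is a clique.
\end{proof}

\begin{theorem}\label{thm:hard}
Assume ETH. Let $\omega\ge1$ and let $f$ be a computable function. Then \PCAO{} has no $\omega$-approximation algorithm running in time $f(d)\cdot N^{o(d)}$, where $N$ is the bitsize of $M$.
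\end{theorem}

\begin{proof}
Given a graph $G$ on $p$ vertices and $r\ge2$, run such an algorithm on the instance $(M,r,k)$ constructed with $h=2$. Since $\omega\cdot0=0$, the solution it returns has error zero exactly when $\Opt(M,r,k)=0$. By Lemma~\ref{lem:main}, this happens exactly when $G$ has a clique of size $r$. As $d=r+2$ and $N=p^{\Oh(1)}$, we have solved \textsc{Clique} in time $f'(r)p^{o(r)}$ for a computable $f'$, contrary to Proposition~\ref{prop:clique}.
\end{proof}

The value of $\omega$ played no role, so it may be any function of the input. The entries of $M$ can also be kept polynomial in $p$, as they are in~\cite{FGPS}. To do so, reduce the coordinates of each $\gamma(v)$ modulo a prime in $(p,2p]$. The Vandermonde determinants are non-zero modulo this prime, so the vectors remain independent over $\R$.

\medskip
\noindent\textbf{Starting from 3-SAT.}
Taking $h=3$ removes the need for Proposition~\ref{prop:clique}, and for the computability of $f$. We use the standard encoding of partial assignments as vertices of a hypergraph; compare~\cite{LVW}.

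\begin{proof}[Proof of Theorem~\ref{thm:hard} from the definition of ETH]
Suppose that an $\omega$-approximation algorithm runs in time $f(d)N^{g(d)}$, where $g(d)/d\to0$. Fix $r\ge3$, and split the $\nu$ variables of a \textsc{3-SAT} formula $\varphi$ into $r$ blocks of size at most $\lceil\nu/r\rceil$. Make a vertex for each block and each assignment to its variables, so that $p\le r2^{\lceil\nu/r\rceil}$. Three vertices form an edge if they come from three different blocks and satisfy every clause whose variables all lie in those blocks.

A clique of size $r$ has one vertex from each block, and every clause lies within some three blocks. So the cliques of size $r$ are exactly the satisfying assignments of $\varphi$. By Lemma~\ref{lem:main} with $h=3$, the algorithm decides whether such a clique exists. Here $d=r+3$ and $N=p^{\Oh(1)}$, so the total time is
\[
c_r\cdot2^{\Oh((1+g(r+3))\nu/r)}\cdot|\varphi|^{\Oh(1)},
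\]
where $c_r$ is independent of $\varphi$ and the implied constants are independent of $r$. For any $\delta>0$, a large enough constant $r$ brings the exponent of $2$ below $\delta\nu$. This contradicts ETH.
\end{proof}

Finally, \textsc{Clique} is $\mathsf{W}[1]$-hard when parameterized by $r$ (see~\cite{Book}), and the construction with $h=2$ takes polynomial time and has $d=r+2$. We therefore also recover Corollary~1 of~\cite{FGPS}.

\begin{corollary}
Assume $\mathsf{FPT}\ne\mathsf{W}[1]$. Let $\omega\ge1$ and let $f$ be a computable function. Then \PCAO{} has no $\omega$-approximation algorithm running in time $f(d)\cdot N^{\Oh(1)}$.
\end{corollary}

\end{document}
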